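\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{\langle}
\newcommand{\rip}{\rangle}
\newcommand{\wteta}{\widetilde{\eta}}

\begin{document}
\title{Flows of Banach space valued vector fields\\ with integrable gradient on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(W,H,\mu)$ be an arbitrary abstract Wiener space. An integrable $W$--valued vector field is shown to generate a unique maximal regular flow as soon as its divergence and the operator norm of its gradient, taken either in $L(W)$ or in $L(H)$, belong to $L^1$. The flow is global and quasiinvariant under an Osgood condition on the tails of the divergence, and this condition is optimal. The proof rests on a transportation estimate which depends neither on the dimension nor on the norm. An example shows that the two operator norms cannot be mixed: the sum of two fields, each with bounded gradient in one of them, may generate no quasiinvariant flow.
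\end{abstract}

\noindent{\sc Key Words:} Abstract Wiener Space, Quasiinvariant Flows, Divergence, Optimal Transport.

\section{Introduction}

Quasiinvariant flows on an abstract Wiener space $(W,H,\mu)$ were first constructed for $H$--valued vector fields whose gradient and divergence have exponential moments (\cite{Cru}; see \cite{P}, \cite{BM} for extensions). Since the generator of a measure preserving flow is in general not $H$--valued, Mayer-Wolf and Zakai \cite{MZ} extended the divergence $\delta$ to $W$--valued fields. Their flow theorem \cite[Theorem 5.3]{MZ} concerns sums $v=u+B$, with $u$ valued in $H$ and $\delta B=0$. It asks that $v$ be the sum of its expansion in a basis $\{e_i\}$ of $H$ (``representability''), and that $\delta u$, $\|\nabla u\|_{L(H)}$ and $\|\pi_n\nabla B\|_{L(W)}$ be exponentially integrable, the last uniformly over the associated projections $\pi_n$.

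The DiPerna--Lions theory (\cite{DL}, \cite{A}) later removed the exponential moments of the gradient in Hilbertian situations. Ambrosio and Figalli \cite{AF} treated $H$--valued fields whose symmetrized gradient has its Hilbert--Schmidt norm in $L^p$, $p>1$, and Trevisan \cite{T} reached $H$--valued $BV$ fields, again in that norm. The theory of Ambrosio and Trevisan \cite{AT} needs only a bound of operator norm type, with $p>1$, and also covers $W$--valued fields when $W$ is a Hilbert space (see also \cite{DFR}, \cite{ABT}). All these arguments regularize with a diffusion semigroup, whose carr\'e du champ determines a Hilbertian norm.

In this paper we (a) construct the flow, and prove its uniqueness, on an arbitrary Banach space $W$ and at the endpoint $p=1$, with no representability and no exponential moments, (b) find the exact tail condition on $\delta v$ which guarantees that the flow is global, and (c) show that the gradient has to be measured in a single norm. By (c), Theorem 5.3 of \cite{MZ} is not correct as stated. Its existence assertion for $u$ alone and for $B$ alone is contained in (a) and (b).

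The next section fixes the notation and the assumptions on the gradient. Section~\ref{stabsection} contains the stability estimate. It is obtained by differentiating a truncated quadratic transportation cost whose length scale grows exponentially in time. Only the pairs which lie within that scale contribute to the derivative, and they are coupled optimally for a \emph{convex} cost. The segments joining them therefore cannot concentrate, whatever the norm and the dimension, and no commutator or maximal function is needed.

Several ingredients of this argument have a history. Bounds along displacement interpolations are due to McCann \cite{Mc} (see \cite{CE} for convex costs) and were used to prove uniqueness by Loeper \cite{Lo}. Truncated costs belong to the theory of partial transport \cite{CM}. Seis \cite{Se} studied Sobolev fields on $\R^d$ with concave costs, and equiintegrability of the gradient is exploited in \cite{J}. Different multiscale arguments, in finite dimensions, appear in \cite{BCDJ} and \cite{DF}. The passage from marginals to trajectories is Ambrosio's \cite{A}.

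The main results, Theorems~\ref{maximal} and~\ref{global}, are stated and proved in Section~\ref{flowsection}. Section~\ref{examples} contains the two counterexamples, and Section~\ref{addrem} indicates what is left open.

\section{Preliminaries}

\subsection{Notation and Generalities}

The norms of $W$ and $H$ are $\|\cdot\|$ and $|\cdot|$. We use the embeddings $W^*\subset H\subset W$ without mention, and $\delta l=\lip\om,l\rip$ for $l\in W^*$. Throughout, $I=[a,b]$ is a compact interval, $p\in[1,\infty)$, $q\in(1,\infty]$ is its conjugate exponent and $\|\cdot\|_p$ is the norm of $L^p(\mu)$.

Orthonormalizing a countable separating subset of $W^*$, we obtain an orthonormal basis $\{e_i\}\subset W^*$ of $H$ which separates the points of $W$. The coordinates $\delta e_i$ identify $W$ with a Borel subset of $\R^\N$. Put $\pi_n\om=\sum_{i\le n}\lip\om,e_i\rip e_i$ and $W_n=\pi_nW$, let $\mu_n$ be the law of $\pi_n$, and let $E_n$ be the conditional expectation given $\pi_n$. By the It\^o--Nisio theorem $\pi_n\om\to\om$ in $W$ for $\mu$--a.e.\ $\om$. The norms $\|\pi_n\|_{L(W)}$ may be unbounded. In Section~\ref{stabsection} the space $W$ is allowed to be finite dimensional, in which case $\pi_n$ is eventually the identity.

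Let $\mathcal S$ be the class of functionals $\varphi(\delta l_1,\dots,\delta l_m)$ with $\varphi\in C_b^\infty$ and $l_j\in W^*$. As in \cite{MZ}, $v\in L^1(\mu;W)$ has divergence $\delta v\in L^1(\mu)$ if $E\lip v,\nabla\Phi\rip=E\,\Phi\,\delta v$ for all $\Phi\in\mathcal S$.

\subsection{Weak Differentiation}

For $f\in L^1(\mu)$ and $h\in W^*$, the weak derivative $\partial_hf\in L^1(\mu)$, if it exists, is defined by $E\,\Phi\,\partial_hf=Ef(\Phi\,\delta h-\partial_h\Phi)$ for all $\Phi\in\mathcal S$ such that $\Phi\,\delta h$ is bounded.

Let $P_\eps$ be the Ornstein--Uhlenbeck semigroup and $K_n=P_{1/n}E_n$. This is a Markov operator preserving $\mu$, and $K_nf\to f$ in $L^p$ for scalar or $W$--valued $f\in L^p$. By Mehler's formula $K_nf$ is a smooth function of $\pi_n\om$, and
\begin{equation}\label{commute}
 \partial_hK_nf=e^{-1/n}K_n\partial_hf,\qquad h\in W_n .
\end{equation}

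\begin{definition}\label{graddef}
Let $v\in L^1(I;L^p(\mu;W))$. Each of the following conditions asks for a nonnegative $g\in L^1(I;L^p(\mu))$ such that, for a.e.\ $t$ and all $h,l\in W^*$, the indicated derivatives exist and satisfy the bounds a.s.
\begin{itemize}
\item[$(W_p)$] $|\partial_h\lip v_t,l\rip|\le g_t\,\|h\|\,\|l\|_{W^*}$. If $W$ is a Hilbert space, this is only required for $l=(h,\cdot)_W$.
\item[$(H_p)$] $v=u+B$, where $u\in L^1(I;L^p(\mu;H))$, $B$ is $W$--valued, and
\[ |\partial_h\lip u_t,h\rip|\le g_t|h|^2,\qquad |\partial_h\lip B_t,l\rip|\le g_t\,|h|\,|l| . \]
\end{itemize}
\end{definition}

The weakest cases are $(W_1)$ and $(H_1)$. They hold if $\|\nabla v\|_{L(W)}$, respectively $\|\nabla v\|_{L(H)}$, is integrable on $I\times W$. In neither case does $v$ have to take its values in $H$.

Under $(W_p)$ we write $[h,w]=\|h\|\,\|w\|$ in the general case and $[h,w]=|(h,w)_W|$ in the Hilbert case. This is a continuous function and a seminorm in $w$, and
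\begin{equation}\label{bracket}
 \lim_{\eps\downarrow0}\frac{\|h+\eps w\|^2-\|h\|^2}{2\eps}\le[h,w]\le\|h\|\,\|w\| .
\end{equation}

For a finite measure $\eta$ on $C([s,t];W)$, let $X$ denote the canonical process and $\eta_\tau$ the image of $\eta$ under $X_\tau$. We call $\eta$ {\bf $q$--bounded} if $\eta_\tau\ll\mu$ for all $\tau$ and $\sup_\tau\|d\eta_\tau/d\mu\|_q<\infty$. It is a {\bf generalized solution} if it is carried by curves satisfying $X_\tau=X_s+\int_s^\tau v_r(X_r)\,dr$, the integral being Bochner's. For $q$--bounded $\eta$ this does not depend on the Borel version of $v$.

\section{A Dimension--free Stability Estimate}\label{stabsection}

\subsection{Interpolation of Measures}

For finite measures $\nu_0,\nu_1$ on $W$ of equal mass, and for $R>0$, let
\[ d_R(\nu_0,\nu_1)=\min_\gamma\int\Bigl(\frac{\|y-x\|^2}{R^2}\wedge1\Bigr)\,d\gamma(x,y), \]
where $\gamma$ runs over their couplings. It vanishes only if $\nu_0=\nu_1$. We write $x_\theta=(1-\theta)x+\theta y$, and $\sigma_\theta$ for the image under $x_\theta$ of a measure $\sigma$ on $W\times W$. The first lemma is essentially known (\cite{Mc}, \cite{CE}); we prove it in the form needed here.

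\begin{lemma}\label{findim}
Let $k\in C^2(W_n)$ have a positive definite Hessian everywhere. Let $\sigma$ be a finite measure on $W_n\times W_n$ whose support $\Gamma$ is cyclically monotone, that is,
\begin{equation}\label{cyclic}
 \sum_{j=1}^mk(y_j-x_j)\le\sum_{j=1}^mk(y_j-x_{j+1}),\qquad (x_j,y_j)\in\Gamma,\quad x_{m+1}=x_1 .
\end{equation}
If $\sigma_0$ and $\sigma_1$ have densities of norm at most $M$ in $L^q(\mu_n)$, then so does $\sigma_\theta$ for $0<\theta<1$.
\end{lemma}
\pf By monotone convergence we may take $\Gamma$ compact. Let $(x,y)$ and $(x+\xi,y+\xi')$ belong to $\Gamma$. For $m=2$, \eqref{cyclic} says that $(A\xi,\xi')\ge0$, where
$A=\int_0^1\!\int_0^1D^2k(y-x-r\xi+r'\xi')\,dr\,dr'$.
In the Euclidean norm defined by $A$ we thus have
\[ |(1-\theta)\xi+\theta\xi'|_A^2\ge(1-\theta)^2|\xi|_A^2+\theta^2|\xi'|_A^2 . \]
Hence $x=f_0(z)$ and $y=f_1(z)$ are Lipschitz functions of $z=x_\theta$ on the compact image $\Gamma_\theta$ of $\Gamma$. Extend them to Lipschitz maps of $W_n$. Let $m_0,m_1$ be the Lebesgue densities of $\sigma_0,\sigma_1$. For Borel $C\subset\Gamma_\theta$ we have $\sigma_\theta(C)\le\sigma_i(f_i(C))$, so by the area formula $\sigma_\theta$ has a Lebesgue density $m_\theta$, and
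\begin{equation}\label{area}
 m_\theta\le(m_i\circ f_i)\,|\det Df_i|\quad\text{a.e.\ on }\Gamma_\theta,\qquad i=0,1 .
\end{equation}

Let $z$ be a density point of $\Gamma_\theta$ at which $P=Df_0$ and $Q=Df_1$ exist, and now put $A=D^2k(f_1(z)-f_0(z))$. Since $(1-\theta)P+\theta Q$ is the identity, $P=1-\theta D$ and $Q=1+(1-\theta)D$ with $D=Q-P$. Apply \eqref{cyclic} at points $z+\eps\xi_j+o(\eps)$ of $\Gamma_\theta$ and expand $k$ to second order. The first order terms cancel, and in the limit
\[ \sum_j\beta(\xi_j,\xi_j-\xi_{j+1})\ge0,\qquad\text{where}\quad\beta(\xi,\xi')=(AQ\xi,P\xi') . \]
Taking $m=2$ gives $\beta(\xi,\xi)\ge0$. Taking fine subdivisions of a circle, in both orientations, gives $\oint\beta(\xi,d\xi)=0$ for every circle, so $\beta$ is symmetric. The antisymmetric part of $P^TAQ$ is that of $AD$. Consequently $D$ is selfadjoint for the inner product defined by $A$.

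For each eigenvalue $d$ of $D$, the numbers $1-\theta d$ and $1+(1-\theta)d$ have a nonnegative product, and their mean with weights $1-\theta,\theta$ is $1$. They are therefore nonnegative, and the arithmetic--geometric mean inequality gives $|\det P|^{1-\theta}|\det Q|^\theta\le1$.

By \eqref{area} and the log--concavity of the Gaussian density, the functions $\rho_\theta=d\sigma_\theta/d\mu_n$ satisfy $\rho_\theta(x_\theta)\le\rho_0(x)^{1-\theta}\rho_1(y)^\theta$ for $\sigma$--a.e.\ $(x,y)$. This settles $q=\infty$. For $q<\infty$, apply H\"older's inequality to $\|\rho_\theta\|_q^q=\int\rho_\theta(x_\theta)^{q-1}d\sigma$. \qed

\begin{lemma}\label{plan}
Let $\nu_0,\nu_1$ have equal masses and densities of norm at most $M$ in $L^q(\mu)$. There is a coupling $\gamma$, optimal for $d_R$, whose restriction $\sigma$ to $\{\|y-x\|<R\}$ satisfies
\begin{equation}\label{spread}
 \int f\,d\sigma_\theta\le M\|f\|_p\qquad\text{for all Borel } f\ge0,\quad 0\le\theta\le1 .
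\end{equation}
\end{lemma}
\pf Mollify $\|\cdot\|^2$ on $W_n$ with an even kernel and add a small multiple of $|\cdot|^2$. This yields a function $k_n\ge\|\cdot\|^2$ as in Lemma~\ref{findim}, with $k_n(h)\le\|h\|^2+\frac1n$ for $\|h\|\le R$. Let $\gamma^n$ be an optimal coupling of the images of $\nu_0,\nu_1$ under $\pi_n$, for the cost $c_n=k_n(y-x)\wedge R^2$. Let $\sigma^n$ be its restriction to $\{k_n(y-x)<R^2\}$.

The support of an optimal coupling for a bounded continuous cost is cyclically monotone for that cost \cite[Theorem 5.10]{V}. Now $c_n\le k_n(y-x)$, with equality on the support of $\sigma^n$. Hence this support satisfies \eqref{cyclic} for $k_n$. Since $E_n$ is a contraction of $L^q$, Lemma~\ref{findim} applies to $\sigma^n$ with the constant $M$.

As $\nu_i\ll\mu$, we have $\pi_n\om\to\om$ for $\nu_i$--a.e.\ $\om$. So $\{\gamma^n\}$ is tight on $W\times W$, and a subsequence converges weakly to a coupling $\gamma$ of $\nu_0,\nu_1$. It is optimal, because $\gamma^n$ costs no more than the image under $\pi_n\times\pi_n$ of any other coupling, and $c_n$ is within $\frac1n$ of $\|y-x\|^2\wedge R^2$.

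If $f\ge0$ is a bounded continuous function of finitely many coordinates and $R'<R$, lower semicontinuity gives
\[ \int_{\|y-x\|<R'}f(x_\theta)\,d\gamma\le\liminf_n\int f\,d\sigma^n_\theta\le M\|f\|_p . \]
Let $R'\uparrow R$. Such functions are dense in the positive cone of $L^p(\mu+\sigma_\theta)$, and \eqref{spread} follows. \qed

The directions $y-x$ selected by $\sigma$ need not lie in $H$. The mean value inequality nevertheless holds along them.

\begin{lemma}\label{segment}
Assume $(W_p)$ and let $\sigma$ satisfy \eqref{spread}. For every $t$ at which the bound in $(W_p)$ holds,
\[ [\,y-x,\ v_t(y)-v_t(x)\,]\le\|y-x\|^2\int_0^1g_t(x_\theta)\,d\theta\qquad\sigma\text{--a.e.} \]
\end{lemma}
\pf Put $h_n=\pi_n(y-x)$. Since $K_nv_t$ depends only on $\pi_n\om$, \eqref{commute} gives, for all $x,y\in W$,
\[ [\,h_n,\ K_nv_t(y)-K_nv_t(x)\,]\le\|h_n\|^2\int_0^1K_ng_t(x_\theta)\,d\theta . \]
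Both marginals of $\sigma$ are absolutely continuous, so $h_n\to y-x$ in $W$, $\sigma$--a.e. By \eqref{spread}, $K_nv_t(x)$, $K_nv_t(y)$ and the integral converge in $L^1(\sigma)$ to the corresponding expressions without $K_n$. \qed

\subsection{Stability and Uniqueness}

\begin{proposition}\label{stability}
Assume $(W_p)$. Let $\eta,\wteta$ be measures of equal mass on curves $X_\tau=X_s+\int_s^\tau\dot X_r\,dr$, $\tau\in[s,t]$, such that $\int_s^t\|\dot X_r\|\,dr$ is integrable. Suppose that all their marginals have densities of norm at most $M$ in $L^q(\mu)$, and put
\[ \Delta=\int_s^t\!\!\int\|\dot X_\tau-v_\tau(X_\tau)\|\,d(\eta+\wteta)\,d\tau . \]
Then for all $R,\la>0$
\begin{equation}\label{stab}
 d_{Re^{\la(t-s)}}(\eta_t,\wteta_t)\le d_R(\eta_s,\wteta_s)+2M\int_s^t\|(g_\tau-\la)^+\|_p\,d\tau+\frac{2\Delta}R .
\end{equation}
\end{proposition}
\pf Let $R_\tau=Re^{\la(\tau-s)}$ and $F(\tau)=d_{R_\tau}(\eta_\tau,\wteta_\tau)$. The cost is $(2/R)$--Lipschitz in each of $x,y$ and $2\la$--Lipschitz in $\tau$, so $F$ is absolutely continuous. For a.e.\ $\tau$, $F$ is differentiable at $\tau$, the map $r\mapsto X_r\in L^1(\eta+\wteta;W)$ has derivative $\dot X_\tau$ at $\tau$, and Lemma~\ref{segment} applies. Fix such a $\tau$.

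Take $\gamma$ and $\sigma$ from Lemma~\ref{plan} for $\eta_\tau$, $\wteta_\tau$ and $R_\tau$. By disintegration there is a coupling $\Pi$ of $\eta$ and $\wteta$, with canonical pair $(X,Y)$, under which $(X_\tau,Y_\tau)$ has law $\gamma$. Write $h=Y_\tau-X_\tau$ and $w=\dot Y_\tau-\dot X_\tau$. Using $\Pi$ as a competitor at time $\tau+\eps$,
\[ F(\tau+\eps)-F(\tau)\le\int\Bigl(\frac{\|h+\eps w\|^2}{R_{\tau+\eps}^2}\wedge1-\frac{\|h\|^2}{R_\tau^2}\wedge1\Bigr)d\Pi+o(\eps) . \]
The integrand is bounded by $2\eps(\|w\|/R+\la)$ and is nonpositive where $\|h\|\ge R_\tau$. By \eqref{bracket}, Lemma~\ref{segment} and \eqref{spread},
\begin{align*}
 F'(\tau)&\le\frac2{R_\tau^2}\int_{\|h\|<R_\tau}\bigl([h,w]-\la\|h\|^2\bigr)\,d\Pi\\
 &\le\frac2{R_\tau^2}\int\|y-x\|^2\int_0^1\bigl(g_\tau(x_\theta)-\la\bigr)\,d\theta\,d\sigma+\frac2R\int\|\dot X_\tau-v_\tau(X_\tau)\|\,d(\eta+\wteta)\\
 &\le2M\|(g_\tau-\la)^+\|_p+\frac2R\int\|\dot X_\tau-v_\tau(X_\tau)\|\,d(\eta+\wteta) .
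\end{align*}
It remains to integrate over $[s,t]$. \qed

Under $(H_p)$ the difference of two solutions is not known a priori to lie in $H$. We shall therefore project on $W_n$. The next lemma controls the resulting error by the rotation argument of Maurey and Pisier \cite{Pi}.

\begin{lemma}\label{covariance}
Assume $(H_p)$, fix $t$ at which its bounds hold, and let $\|\rho\|_q\le M$ and $r_n=\rho-E_n\rho$. Then $E|\pi_nE_n(v_tr_n)|$ tends to $0$ and is at most $C_pM(\|\,|u_t|\,\|_p+\|g_t\|_p)$.
\end{lemma}
\pf We omit $t$. For every $\la\ge0$,
\begin{equation}\label{upart}
 E|\pi_nE_n(ur_n)|\le E|u|\,|r_n|\le\la\|r_n\|_1+2M\|(|u|-\la)^+\|_p .
\end{equation}
Choose a measurable function $l$ of $\pi_n\om$, with values in $W_n$ and $|l|\le1$, such that $E|\pi_nE_n(Br_n)|=E\lip B,l\rip r_n$. For $N>n$ let $f=\lip K_NB,l\rip$. By \eqref{commute}, the gradient of $f$ in the coordinates $n+1,\dots,N$ has Euclidean length at most $K_Ng$.

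Let $\om^\perp=\om-\pi_n\om$, let $\om'$ be a copy of $\om^\perp$ independent of $\om$, and put $\om_\theta=\pi_n\om+\om^\perp\cos\theta+\om'\sin\theta$. Then $\om_\theta$ has law $\mu$ and is independent of $\frac d{d\theta}\om_\theta$, which is distributed as $\om^\perp$. Therefore
\[ \Bigl|\frac d{d\theta}f(\om_\theta)\Bigr|\le K_Ng(\om_\theta)\,|G_\theta|, \]
where $G_\theta$ is standard normal and independent of $\om_\theta$. Since $E_nr_n=0$, we have $Ef(\om_{\pi/2})r_n(\om)=0$. Integrate over $[0,\pi/2]$, write $K_Ng\le\la+(K_Ng-\la)^+$, and use the inequalities of H\"older and Jensen. Letting $N\to\infty$ we get
\begin{equation}\label{Bpart}
 E|\pi_nE_n(Br_n)|\le C_p\bigl(\la\|r_n\|_{q\wedge2}+M\|(g-\la)^+\|_p\bigr) .
\end{equation}
Taking $\la=0$ in \eqref{upart} and \eqref{Bpart} gives the bound. Letting first $n\to\infty$ and then $\la\to\infty$ gives the limit. \qed

\begin{proposition}\label{graph}
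Assume $(W_p)$ or $(H_p)$. Under any $q$--bounded generalized solution on $[s,t]$, the curve $X$ is a.e.\ equal to a measurable function of $X_s$.
\end{proposition}
\pf Restricting to the increasing sets $\{\int_s^t\|\dot X\|\le k\}$, we need only consider measures under which the length is integrable. We first claim that two such solutions $\eta,\wteta$ with $\eta_s=\wteta_s$ have the same marginals. It suffices to check this at time $t$. Let $M$ bound the $L^q$ norms of their densities.

Under $(W_p)$, apply \eqref{stab} with $R=e^{-\la(t-s)}$ and $\Delta=0$. Letting $\la\to\infty$ gives $d_1(\eta_t,\wteta_t)=0$.

Under $(H_p)$, let $\rho_\tau=d\eta_\tau/d\mu$. The measures $\nu^n_\tau=(E_n\rho_\tau)\mu_n$ solve the continuity equation on $W_n$ with velocity $b_\tau=\pi_nE_n(v_\tau\rho_\tau)/E_n\rho_\tau$. We use the superposition principle \cite[Theorem 3.4]{AC}: a weakly continuous nonnegative solution on $\R^n$ with $\iint|b_\tau|\,d\nu^n_\tau\,d\tau<\infty$ is the family of marginals of a measure carried by integral curves of $b$. Do the same for $\wteta$.

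On the Hilbert space $(W_n,|\cdot|)$ the field $\pi_nE_nv$ satisfies $(W_p)$ with $2E_ng$ in place of $g$, and
\[ \int|b_\tau-\pi_nE_nv_\tau|\,d\nu^n_\tau=E\bigl|\pi_nE_n\bigl(v_\tau(\rho_\tau-E_n\rho_\tau)\bigr)\bigr| . \]
By Lemma~\ref{covariance} and dominated convergence, the corresponding errors $\Delta_n$ tend to $0$. Computing $d_1$ with the norm $|\cdot|$, we obtain from \eqref{stab}, for $m\le n$,
\[ d_1(\nu^m_t,\widetilde\nu^m_t)\le d_1(\nu^n_t,\widetilde\nu^n_t)\le2M\int_s^t\|(2g_\tau-\la)^+\|_p\,d\tau+2e^{\la(t-s)}\Delta_n . \]
Let $n\to\infty$ and then $\la\to\infty$. As $m$ is arbitrary, the claim follows.

Now fix $\tau$ and a Borel set $A\subset W$, and let $\varphi(X_s)=\eta(X_\tau\in A\,|\,X_s)$. The $q$--bounded generalized solutions
\[ \mathbf 1_{\{X_\tau\in A\}}(1-\varphi(X_s))\,\eta\qquad\text{and}\qquad\mathbf 1_{\{X_\tau\notin A\}}\varphi(X_s)\,\eta \]
have the same initial marginal $\varphi(1-\varphi)\eta_s$. At time $\tau$ their marginals are equal and mutually singular, so they vanish, and $\varphi\in\{0,1\}$ a.e. Let $\tau$ run over the rationals and $A$ over a countable base. The conditional law of $X$ given $X_s$ is then seen to be a point mass. \qed

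\section{The flows generated by $W$--valued vector fields}\label{flowsection}

\begin{definition}\label{flowdef}
A jointly measurable family $\{T_{s,t},\ s,t\in I\}$ of maps of $W$ is a {\bf flow} of $v$ if, for all $r,s\in I$, a.s.
\begin{equation}\label{ode}
 T_{s,t}(\om)=\om+\int_s^tv_\tau(T_{s,\tau}(\om))\,d\tau
\end{equation}
and $T_{r,t}=T_{s,t}\circ T_{r,s}$ for all $t$, and if the law of every $T_{s,t}$ has a density $\Lambda_{s,t}$ with respect to $\mu$. The flow is {\bf regular} if for each $s$ there are sets $A_k$, increasing to a set of full measure, such that the image of $\mu|_{A_k}$ under $T_{s,\cdot}$ is $\infty$--bounded.
\end{definition}

Flows with uniformly bounded densities are regular, but regularity imposes no integrability on $\Lambda_{s,t}$. In finite dimensions, maximal flows were constructed in \cite{ACF} under a local one--sided bound on the divergence; their trajectories end by leaving every compact set. Global flows on $\R^d$ with divergence in the Orlicz class ${\rm Exp}(L/\log L)$ were obtained in \cite{CJMO}, under a pointwise growth condition on the field.

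We prove two results. In the first, the divergence is merely integrable, and a trajectory can end only when the integral of $|\delta v|$ along it becomes infinite. The second tells when this does not happen.

\begin{theorem}\label{maximal}
Let $v$ satisfy $(W_1)$ or $(H_1)$, and let $\delta v\in L^1(I\times W)$. For each $s\in I$ and a.e.\ $\om$ there are a relatively open subinterval $I_s(\om)\ni s$ of $I$ and a solution $T_{s,t}(\om)$, $t\in I_s(\om)$, of \eqref{ode}, measurable in $\om$, with the following properties. Write $D_{s,t}=\{\om:t\in I_s(\om)\}$.
\begin{itemize}
\item[(i)] The quantity $\Theta_{s,t}=\bigl|\int_s^t|\delta v_\tau|(T_{s,\tau})\,d\tau\bigr|$ is finite on $I_s(\om)$. It tends to $\infty$ at any endpoint of $I_s(\om)$ which does not belong to $I_s(\om)$.
\item[(ii)] Up to null sets, $T_{s,t}$ is a bijection of $D_{s,t}$ onto $D_{t,s}$ with inverse $T_{t,s}$, and it carries $\mu|_{D_{s,t}}$ to the measure with density
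\begin{equation}\label{density}
 \Lambda_{s,t}=\mathbf 1_{D_{t,s}}\exp\int_s^t\delta v_\tau(T_{t,\tau})\,d\tau .
\end{equation}
\item[(iii)] Suppose that $(W_p)$ or $(H_p)$ holds, and let $\eta$ be a $q$--bounded generalized solution on a compact interval $I'\ni s$. Then $\eta$--a.e.\ $X_t=T_{s,t}(X_s)$ for all $t\in I'\cap I_s(X_s)$. If $q=\infty$, then moreover $I'\subset I_s(X_s)$, $\eta$--a.e.
\end{itemize}
\end{theorem}

We say that a nonnegative $\beta\in L^1(I\times W)$ has {\bf Osgood tails} if for some nonnegative $\alpha\in L^1(I)$
\begin{equation}\label{osgood}
 \int_1^\infty\log^+\!\frac1{Q(\la)}\ \frac{d\la}{\la^2}=\infty,\qquad\text{where}\quad Q(\la)=\int_IE\bigl(\beta_t-\la\alpha(t)\bigr)^+dt .
\end{equation}

\begin{theorem}\label{global}
Let $v$ be as in Theorem~\ref{maximal}.
\begin{itemize}
\item[(i)] If $(\delta v)^+$ has Osgood tails, then $[s,b]\subset I_s(\om)$ a.s.\ for every $s$. If $(\delta v)^-$ has Osgood tails, then $[a,s]\subset I_s(\om)$ a.s.
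\item[(ii)] If both have Osgood tails, then $v$ generates a unique regular flow. Its density is \eqref{density}, with $D_{t,s}=W$.
\item[(iii)] If $\Gamma:=\int_IEe^{c|\delta v_t|}dt<\infty$ for some $c>0$, then
\[ E\Lambda_{s,t}^\kappa\le e^{1/\kappa}\Bigl(1+\frac{\kappa-1}c\,\Gamma\Bigr),\qquad\kappa>1,\quad|t-s|\le c/\kappa . \]
\end{itemize}
\end{theorem}

\begin{remarks}\rm\mbox{}
\begin{itemize}
\item[(a)] Condition \eqref{osgood} holds if $\int_I\alpha(t)\,E\exp\phi(\beta_t/\alpha(t))\,dt<\infty$ with $\alpha>0$ and $\phi(\la)=\la/\log(e+\la)$, since then $Q(\la)\le Ce^{-\phi(\la)/2}$. In particular it holds for exponentially integrable $\beta$ and for $\beta\in L^1(I;L^\infty(\mu))$.
\item[(b)] Every divergence--free field satisfying $(W_1)$ or $(H_1)$ generates a unique measure preserving flow.
\item[(c)] The assumptions of \cite[Theorem 5.3]{MZ} imply $(W_1)$ when $u=0$ and $(H_1)$ when $B=0$. The assumptions of \cite[Theorem 1.2]{AF} imply $(H_p)$, with $p$ the smaller of the two exponents there, and \eqref{osgood} for $(\delta v)^+$. Uniqueness of $L^q$--regular flows in the sense of \cite{AF} is then a case of Theorem~\ref{maximal}(iii).
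\end{itemize}
\end{remarks}

\noindent{\bf Proof of Theorem~\ref{maximal}}\quad The assumptions are invariant under time reversal, so it suffices to construct the solution for $t\ge s$.

\emph{Approximation.} There are fields $w^n\in C_c^\infty(\R\times W_n;W_n)$, which we regard as cylindrical fields on $W$, such that
\begin{equation}\label{approx}
 \lip w^n,e_i\rip\to\lip v,e_i\rip\quad(i\in\N),\qquad\delta w^n\to\delta v\qquad\text{in }L^1(I\times W) .
\end{equation}
Indeed, $\pi_nE_nv$ has divergence $E_n\delta v$, so these fields satisfy \eqref{approx}. Extend them by zero outside $I$ and multiply by a smooth cutoff $\chi$ on $W_n$, recalling that $\delta(\chi w)=\chi\delta w-\lip w,\nabla\chi\rip$. Then replace the resulting field $w$ by $G^{-1}((Gw)*\psi)$, where $G$ is the Gaussian density on $W_n$ and $\psi$ is a space--time mollifier. Since $G\,\delta w=-{\rm div}(Gw)$, both operations can be made to change the field and its divergence arbitrarily little in $L^1$.

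Let $X^n_t$ be the flow of $w^n$ starting from $\om$ at time $s$. Put $L^n_t=\int_s^t\delta w^n_\tau(X^n_\tau)\,d\tau$ and $\Theta^n_t=\int_s^t|\delta w^n_\tau|(X^n_\tau)\,d\tau$. By Liouville's formula, for $f\ge0$,
\begin{equation}\label{liouville}
 Ef(X^n_t)e^{-\Theta^n_t}\le Ef(X^n_t)e^{-L^n_t}=Ef .
\end{equation}

\emph{Passage to the limit.} Let $f^n$ be any of the sequences $\lip w^n,e_i\rip$ or $|\delta w^n|$, let $k\in\N$, and consider the processes
\begin{equation}\label{stopped}
 t\longmapsto\int_s^t\mathbf 1_{\{\Theta^n_\tau<k\}}f^n_\tau(X^n_\tau)\,d\tau .
\end{equation}
For any $\la$, each of them is the sum of a $\la$--Lipschitz process and a process whose expected variation is, by \eqref{liouville}, at most $e^k\|(|f^n|-\la)^+\|_{L^1(I\times W)}$. By \eqref{approx} this bound tends to $0$ as $\la\to\infty$, uniformly in $n$. So the processes are tight in $C[s,b]$. By Skorokhod's theorem we may assume, along a subsequence and on another probability space, that the initial points converge a.s.\ to some $\om$ of law $\mu$ and that all the processes \eqref{stopped} converge uniformly a.s.

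For $f^n=|\delta w^n|$ the process \eqref{stopped} is $\Theta^n\wedge k$. Hence $\Theta^n$ converges to a continuous nondecreasing $\Theta:[s,b]\to[0,\infty]$ with $\Theta_s=0$. Let $\zeta>s$ be the first time at which $\Theta=\infty$, and $\zeta=\infty$ if there is none. For $t<\zeta$, every coordinate of $X^n$ converges uniformly on $[s,t]$; call the $\R^\N$--valued limit $X$. Fatou's lemma and \eqref{liouville} give
\begin{equation}\label{weighted}
 E\bigl[f(X_t)e^{-\Theta_t};\,t<\zeta\bigr]\le Ef
\end{equation}
for bounded continuous $f\ge0$ on $\R^\N$, and therefore for all Borel $f\ge0$. In particular, for each $t$, $X_t\in W$ a.s.\ on $\{t<\zeta\}$.

If $f^n\to f$ in $L^1(I\times W)$, then
\[ e^{-\Theta^n_\tau}f^n_\tau(X^n_\tau)\longrightarrow\mathbf 1_{\{\tau<\zeta\}}e^{-\Theta_\tau}f_\tau(X_\tau)\qquad\text{in }L^1(d\tau\times dP) . \]
This is clear if $f^n=f$ is bounded and continuous on $I\times\R^\N$, and the general case follows by approximation from \eqref{liouville} and \eqref{weighted}. Along a further subsequence we conclude from \eqref{approx} that, a.s.\ and for all $t<\zeta$,
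\[ \lip X_t,e_i\rip=\lip\om,e_i\rip+\int_s^t\lip v_\tau(X_\tau),e_i\rip\,d\tau,\qquad\Theta_t=\int_s^t|\delta v_\tau|(X_\tau)\,d\tau, \]
and $L^n_t\to L_t:=\int_s^t\delta v_\tau(X_\tau)\,d\tau$. By \eqref{weighted}, $\int_s^t\|v_\tau(X_\tau)\|\,d\tau<\infty$ for all $t<\zeta$, a.s. Thus $X$ is a $W$--valued solution of \eqref{ode} up to time $\zeta$. Another application of Fatou's lemma gives
\begin{equation}\label{onesided}
 E\bigl[f(X_t)e^{-L_t};\,t<\zeta\bigr]\le Ef,\qquad f\ge0 .
\end{equation}

\emph{The limit is a function of $\om$.} By \eqref{weighted}, the law of $X|_{[s,t]}$ on the event $\{\Theta_t\le k\}$ is an $\infty$--bounded generalized solution. Let $X'$ be a copy of $X$ which is conditionally independent of it given $\om$. Proposition~\ref{graph}, applied for all rational $t$ and all $k$, shows that $X=X'$ before $\zeta\wedge\zeta'$. Then $\Theta=\Theta'$ before that time, and so $\zeta=\zeta'$. Consequently $\zeta$ and $X$ are measurable functions of $\om$. This defines $I_s(\om)$ and $T_{s,t}(\om)$, and proves (i).

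\emph{Proof of (iii).} Let $t\in I'$, $t>s$. Add to the restriction of $\eta$ to $[s,t]$ the law of $T_{s,\cdot}$ under $\mu|_{\{\Theta_{s,t}\le k\}}$. The sum is a $q$--bounded generalized solution, so by Proposition~\ref{graph} it is carried by a graph over $X_s$. As $\eta_s\ll\mu$, the first assertion follows on letting $t$ run over a countable dense set and $k$ over $\N$. If $q=\infty$, then $\int_{I'}|\delta v_\tau|(X_\tau)\,d\tau$ is $\eta$--integrable, and the second assertion follows from (i).

\emph{Proof of (ii).} Put $L_{s,t}=\int_s^t\delta v_\tau(T_{s,\tau})\,d\tau$. Apply (iii), with starting time $t$, to the law of $T_{s,\cdot}$ under $\mu|_{\{\Theta_{s,t}\le k\}}$. We find that, a.s.\ on $D_{s,t}$, the point $T_{s,t}\om$ lies in $D_{t,s}$ and $T_{t,\tau}(T_{s,t}\om)=T_{s,\tau}\om$ for $\tau$ between $s$ and $t$. In particular $L_{t,s}\circ T_{s,t}=-L_{s,t}$. The same holds with $s$ and $t$ exchanged, which proves the bijectivity.

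For $f\ge0$ let $F=\mathbf 1_{D_{s,t}}(f\circ T_{s,t})e^{-L_{s,t}}$. By \eqref{onesided}, $EF\le E[f;D_{t,s}]$. The time reversed form of \eqref{onesided}, applied to $F$, is the opposite inequality. Hence equality holds, and replacing $f$ by $fe^{-L_{t,s}}$ gives \eqref{density}. \qed

\noindent{\bf Proof of Theorem~\ref{global}}\quad (i) By symmetry consider $\beta=(\delta v)^+$. For $k\ge1$ let $\la_k$ be the least $\la\ge1$ such that $Q(\la)\le e^{-2k}$. Then
\begin{equation}\label{series}
 \sum_k\frac1{\la_k}=\int_1^\infty\#\{k:\la_k\le\la\}\,\frac{d\la}{\la^2}=\int_1^\infty\Bigl\lfloor\frac12\log^+\!\frac1{Q(\la)}\Bigr\rfloor\frac{d\la}{\la^2},
\end{equation}
so \eqref{osgood} is equivalent to the divergence of this series. For $t\ge s$ in $I_s(\om)$ let $\Xi_t=\int_s^t\beta_\tau(T_{s,\tau})\,d\tau$, and let $J_k$ be the set of such $t$ with $\Xi_t\le k$. Since $L_{s,t}\le\Xi_t$, \eqref{onesided} gives
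\begin{equation}\label{levelk}
 E\int_{J_k}f_t(T_{s,t})\,dt\le e^k\int_IEf_t\,dt,\qquad f\ge0 .
\end{equation}
Therefore $Y_k=\int_{J_k}(\beta_t(T_{s,t})-\la_k\alpha(t))^+dt$ has mean at most $e^{-k}$, and $Y_k\to0$ a.s. If $\Xi$ were unbounded we would have, for every $k\ge2$,
\[ 1=\int_{J_k\setminus J_{k-1}}\beta_t(T_{s,t})\,dt\le\la_k\int_{J_k\setminus J_{k-1}}\alpha(t)\,dt+Y_k . \]
As $\alpha\in L^1(I)$, this would make the series \eqref{series} converge. So $\Xi$ is a.s.\ bounded. Now \eqref{levelk} with $f=|\delta v|$ shows that $\Theta_{s,t}$ is a.s.\ bounded for $t\ge s$, and Theorem~\ref{maximal}(i) concludes the proof.

(ii) We now have $I_s(\om)=I$ a.s. The sets $A_k=\{\Theta_{s,a}+\Theta_{s,b}\le k\}$ show regularity, by \eqref{weighted}. The identity $T_{r,t}=T_{s,t}\circ T_{r,s}$ and the uniqueness both follow from Theorem~\ref{maximal}(iii). Finally, the point mass at the curve $T_{s,\cdot}(\om)$ is the conditional law of $T_{a,\cdot}$ given $T_{a,s}=\om$. Choosing this disintegration measurably in the parameter $s$ gives a jointly measurable version.

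(iii) We localize the finite dimensional computation in \cite[Section 5]{MZ}. Let $s<t$, and let $\rho_\tau$ be the density of the image of $\mu|_{\{\Theta_{s,\tau}\le k\}}$ under $T_{s,\tau}$. By Theorem~\ref{maximal}(ii),
\[ m(\tau):=E\rho_\tau^\kappa=E\bigl[e^{(\kappa-1)L_{s,\tau}};\,\Theta_{s,\tau}\le k\bigr]<\infty . \]
For $t-s\le c/\kappa$, the inequalities of Jensen and Young give
\[ m(t)\le1+\frac\kappa c\int_s^tE\rho_\tau e^{c(1-1/\kappa)|\delta v_\tau|}d\tau\le1+\frac{\kappa-1}c\,\Gamma+\frac1c\int_s^tm(\tau)\,d\tau . \]
Apply Gronwall's lemma and let $k\to\infty$. \qed

\section{Vector fields which generate no flow}\label{examples}

We first show that \eqref{osgood} cannot be weakened for any distribution of the divergence.

\begin{proposition}\label{sharp}
Let $\beta\ge0$ be an integrable random variable for which the integral in \eqref{osgood}, with $Q(\la)=E(\beta-\la)^+$, is finite. On every abstract Wiener space there is a bounded time independent field $v$, satisfying $(W_1)$ and $(H_1)$, such that $(\delta v)^-$ is bounded, $(\delta v)^+$ is stochastically dominated by $\beta$, and no solution of \eqref{ode} has an absolutely continuous law at any time $t>s$.
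\end{proposition}
\pf Let $\beta^*$ be the nonincreasing rearrangement of $\beta$ on $(0,1)$ and put
\[ \Omega(m)=\int_0^m\beta^*=\inf_{\la\ge0}\bigl(\la m+Q(\la)\bigr) . \]
By \eqref{series}, $\sum1/\la_k<\infty$. If $\la_k>1$ and $m\le e^{-3k}$, considering $\la\ge\la_k$ and $\la<\la_k$ separately shows that $\Omega(m)\ge m\min(\la_k,e^k)$. Summing over the intervals $[e^{-3k-3},e^{-3k}]$ gives $\int_0dm/\Omega(m)<\infty$.

Let $N$ be the normal distribution function. The variable $y=N(\delta e_1)-\frac12$ is uniform on $(-\frac12,\frac12)$. Let $w$ be the odd continuous function which equals $-\frac12\Omega(2y)$ on $[0,\frac18]$, is affine on $[\frac18,\frac14]$ and vanishes beyond $\frac14$. Put $v=w(y)\,e_1/N'(\delta e_1)$. This is a compactly supported $W^{1,1}$ function of $\delta e_1$ times $e_1$. Its divergence is $-w'(y)$, which equals $\beta^*(2|y|)$ for $|y|<\frac18$ and is bounded and nonpositive elsewhere.

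Along any solution $\dot y=w(y)$. Thus $m=2|y|$ is nonincreasing, and $\dot m=-\Omega(m)$ while $m\le\frac14$. For every $t>s$, a set of initial points of positive measure is therefore mapped into $\{\delta e_1=0\}$. \qed

In particular, for $\gamma>1$, a divergence in ${\rm Exp}(L/\log^\gamma L)$ does not ensure the existence of a quasiinvariant flow. This was left undecided in \cite{CJMO}.

It is natural to hope that sums of a field of type $(H_1)$ and a field of type $(W_1)$ also generate flows. This fails even for bounded gradients. As in Depauw's example \cite{D}, information escapes to arbitrarily fine scales in finite time.

\begin{theorem}\label{mixed}
There are an abstract Wiener space, with $W$ a Hilbert space and $\|\pi_n\|_{L(W)}\le1$, and divergence--free $H$--valued fields $u_t,B_t$, $t\in[0,1]$, which are smooth and cylindrical for each $t$ and continuous in $t$, such that everywhere
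\[ |u_t|,\quad|B_t|,\quad\|\nabla u_t\|_{H\otimes H},\quad\|\nabla B_t\|_{L(W)}\ \le\ 1, \]
but $v=u+B$ generates no flow. In fact, for every measurable solution of \eqref{ode} with $s=1$, the law of $T_{1,0}$ is singular with respect to $\mu$.
\end{theorem}
\pf Let $\om=(z_k)_{k\ge0}$ be a sequence of independent standard Gaussian vectors in $\R^2=\mathbb C$. Take $H=\ell^2$ with its coordinate basis, and $\|\om\|^2=\sum\eps_k^2|z_k|^2$, where $\eps_0=1$ and $0<\eps_k\le2^{-k}$ will be chosen later. Write $z_k=|z_k|e^{2\pi i\varphi_k}$ with $\varphi_k\in\R/\mathbb Z$.

For $k\ge1$ choose $\chi_k\in C_c^\infty(0,\infty)$ with $\mu(\chi_k(|z_0|)\ne1)\le2^{-k}$, and a smooth $\psi_k:\R/\mathbb Z\to\R$ with $\psi_k(x)\equiv x\pmod1$ outside a set of measure $2^{-k}$. Put $c_k=\chi_k(|z_0|)\chi_k(|z_k|)$. Given positive integers $N_k$ and $n_1<n_2<\cdots$, consider the fields
\[ U_{k,n}=\frac{c_k}n\,\psi_k(N_k\varphi_k)\,\frac\partial{\partial\varphi_0},\qquad V_k=-\frac{c_k}{N_k}\,\psi_k\bigl((n_{k+1}-n_k)\varphi_0\bigr)\,\frac\partial{\partial\varphi_k} . \]
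They are smooth compactly supported functions of $(z_0,z_k)$. Each rotates one coordinate at a speed independent of that coordinate's angle. Hence they are divergence--free, and their flows preserve $\mu$ and all the moduli $|z_j|$.

The parameters are chosen in three steps. The field $V_k$ and its derivative in $z_k$ are bounded by $C_k/N_k$, with $C_k$ independent of the $n_j$. Choose the $N_k$ so that this is at most $\frac12 16^{-k}$. Next choose the $n_k$ so that $|U_{k,n}|$ and $\|\nabla U_{k,n}\|_{H\otimes H}$ are at most $16^{-k}$ for all $n\ge n_k$. Finally, since
\[ \|\nabla V_k\|_{L(W)}\le\|\partial_{z_k}V_k\|+\eps_k\|\partial_{z_0}V_k\|, \]
with Euclidean operator norms on the right, choose $\eps_k$ so small that the left side is at most $16^{-k}$.

Let $t_k=1-2^{1-k}$. On the three consecutive thirds of $[t_k,t_{k+1}]$, let $v_t$ be $-U_{k,n_k}$, $V_k$ and $U_{k,n_{k+1}}$ respectively, each multiplied by a smooth nonnegative bump function of $t$ with integral $1$ and maximum at most $6\cdot2^k$. Put $v_1=0$. The $U$ terms make up $u$ and the $V$ terms make up $B$. The stated bounds and the continuity in $t$ are now clear.

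For $t<1$ there is a unique classical solution $X_t(\om)$ starting at time $0$, and $X_t$ preserves $\mu$. The limit $X_1=\lim_{t\uparrow1}X_t$ exists because $|v|\le1$. Follow the $k$th stage, writing $n=n_k$, $n'=n_{k+1}$ and $N=N_k$. The three shears successively replace $\varphi_0$ by $\varphi_0'$, $\varphi_k$ by $\varphi_k'$ and $\varphi_0'$ by $\varphi_0''$. Outside an event of probability $5\cdot2^{-k}$ we have $c_k=1$ and $\psi_k(x)\equiv x$ at the three points where $\psi_k$ is evaluated. Then, modulo $1$,
\[ n\varphi_0\equiv n\varphi_0'+N\varphi_k\equiv n'\varphi_0'+N\varphi_k'\equiv n'\varphi_0'' . \]
By the Borel--Cantelli lemma, $\exp(2\pi i\,n_k\varphi_0(X_{t_k}))$ is a.s.\ eventually constant. Call its limit $\Psi$. For every integer $j\ne0$ and every bounded continuous $f$ on $W$, the invariance of $\mu$ and the Riemann--Lebesgue lemma give
\[ E\,\Psi^jf(X_1)=\lim_kE\,e^{2\pi ijn_k\varphi_0}f=0 . \]
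So $\Psi$ is uniform on the circle and independent of $X_1$. It follows that, for any Borel map $S:W\to W$, the set $A_S=\{x:S(X_1(x))=x\}$ is $\mu$--null, because on this set $\Psi=\Psi(S(X_1))$.

If $T_{1,\cdot}$ solves \eqref{ode} and $S=T_{1,0}$, then $X_1(S\om)=\om$ a.s., by the classical uniqueness on $[0,1)$. Hence $S\om\in A_S$ a.s., and the law of $S$ is singular. \qed

This field satisfies all the assumptions of \cite[Theorem 5.3]{MZ}. The proof given there breaks down in the estimate of the exponential moments of the projected fields, where the norm of $\pi_n(\nabla u)\pi_n$ in $L(W)$ is replaced by its norm in $L(H)$. The corrigendum to \cite{MZ} concerns other statements.

\section{Additional Remarks}\label{addrem}

\subsection*{I.\ The uniqueness class:}
Uniqueness has been proved among regular flows and, under $(W_p)$ or $(H_p)$, among solutions with densities bounded in $L^q$. The uniqueness assertion of \cite{MZ}, made for fields continuous in time, refers to all quasiinvariant flows, and we do not prove it in that class. For generalized solutions some restriction on the densities is necessary, even for divergence--free Sobolev fields in finite dimensions \cite{BCD}.

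\subsection*{II.\ Fields of bounded variation:}
The integrability of $g$ enters through the limit $\int_I\|(g_t-\la)^+\|_1\,dt\to0$ as $\la\to\infty$, which has no counterpart when the gradient is a singular measure. Our results therefore do not contain the $BV$ theorems of \cite{A} and \cite{T}. We do not know whether Theorem~\ref{maximal} remains true when the function $g_t$ in $(W_1)$ is replaced by a finite measure.

\begin{thebibliography}{99}
\bibitem{A} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, {\sl Invent. Math. \bf 158} (2004), 227--260.
\bibitem{ABT} L. Ambrosio, E. Bru\`e and D. Trevisan, Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and $RCD(K,\infty)$ spaces, {\sl Adv. Math. \bf 339} (2018), 426--452.
\bibitem{ACF} L. Ambrosio, M. Colombo and A. Figalli, Existence and uniqueness of maximal regular flows for non-smooth vector fields, {\sl Arch. Ration. Mech. Anal. \bf 218} (2015), 1043--1081.
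\bibitem{AC} L. Ambrosio and G. Crippa, Continuity equations and ODE flows with non-smooth velocity, {\sl Proc. Roy. Soc. Edinburgh Sect. A \bf 144} (2014), 1191--1244.
\bibitem{AF} L. Ambrosio and A. Figalli, On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna--Lions, {\sl J. Funct. Anal. \bf 256} (2009), 179--214.
\bibitem{AT} L. Ambrosio and D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, {\sl Anal. PDE \bf 7} (2014), 1179--1234.
\bibitem{BM} V. Bogachev and E. Mayer-Wolf, Absolutely continuous flows generated by Sobolev class vector fields in finite and infinite dimensions, {\sl J. Funct. Anal. \bf 167} (1999), 1--68.
\bibitem{BCD} E. Bru\`e, M. Colombo and C. De Lellis, Positive solutions of transport equations and classical nonuniqueness of characteristic curves, {\sl Arch. Ration. Mech. Anal. \bf 240} (2021), 1055--1090.
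\bibitem{BCDJ} E. Bru\`e, M. Colombo, G. De Philippis and C.J.P. Johansson, Regularity estimates in transport equations via heat flow and quantitative differentiation, arXiv:2607.13751.
\bibitem{CM} L. Caffarelli and R. McCann, Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems, {\sl Ann. of Math. \bf 171} (2010), 673--730.
\bibitem{CJMO} A. Clop, R. Jiang, J. Mateu and J. Orobitg, Flows for non-smooth vector fields with subexponentially integrable divergence, arXiv:1507.04016.
\bibitem{CE} D. Cordero-Erausquin, Non-smooth differential properties of optimal transport, {\sl Contemp. Math. \bf 353} (2004), 61--71.
\bibitem{Cru} A.B. Cruzeiro, \'Equations diff\'erentielles sur l'espace de Wiener et formules de Cameron--Martin non lin\'eaires, {\sl J. Funct. Anal. \bf 54} (1983), 206--227.
\bibitem{DFR} G. Da Prato, F. Flandoli and M. R\"ockner, Uniqueness for continuity equations in Hilbert spaces with weakly differentiable drift, arXiv:1305.7148.
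\bibitem{D} N. Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs $BV$ en dehors d'un hyperplan, {\sl C.R. Math. Acad. Sci. Paris \bf 337} (2003), 249--252.
\bibitem{DF} G. De Philippis and L. Franchi, Osgood meets Ambrosio--DiPerna--Lions, arXiv:2607.28118.
\bibitem{DL} R.J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\sl Invent. Math. \bf 98} (1989), 511--547.
\bibitem{J} P.-E. Jabin, Differential equations with singular fields, {\sl J. Math. Pures Appl. \bf 94} (2010), 597--621.
\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, {\sl J. Math. Pures Appl. \bf 86} (2006), 68--79.
\bibitem{MZ} E. Mayer-Wolf and M. Zakai, The divergence of Banach space valued random variables on Wiener space, {\sl Probab. Theory Related Fields \bf 132} (2005), 291--320. (Statements and numbering are those of arXiv:math/0312455; corrigendum, arXiv:0710.4483.)
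\bibitem{Mc} R. McCann, A convexity principle for interacting gases, {\sl Adv. Math. \bf 128} (1997), 153--179.
\bibitem{P} G. Peters, Anticipating flows on the Wiener space generated by vector fields of low regularity, {\sl J. Funct. Anal. \bf 142} (1996), 129--192.
\bibitem{Pi} G. Pisier, Probabilistic methods in the geometry of Banach spaces, {\sl Lecture Notes in Math. \bf 1206}, 167--241, Springer 1986.
\bibitem{Se} C. Seis, A quantitative theory for the continuity equation, {\sl Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \bf 34} (2017), 1837--1850.
\bibitem{T} D. Trevisan, Lagrangian flows driven by $BV$ fields in Wiener spaces, {\sl Probab. Theory Related Fields \bf 163} (2015), 123--147.
\bibitem{V} C. Villani, {\sl Optimal Transport, Old and New}, Springer 2009.
\end{thebibliography}
\end{document}
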